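\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\ep}{\epsilon}
\newcommand{\vf}{\varphi}
\newcommand{\fe}{f_\epsilon}
\newcommand{\ex}{\mathrm e}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
\textbf{ROUGH ELECTRIC TURBULENCE IN A MAGNETIZED PLASMA:}\\
\textbf{SHARP THRESHOLDS FOR THE DIFFUSION IN ENERGY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a strongly magnetized plasma driven by a stochastic electric field. Loeper and Vasseur derived a Spherical Harmonics Expansion (SHE) model for the expected distribution, assuming a bound on three derivatives of the potential. We obtain this limit for fields that need not be bounded or continuous: half a derivative in mean square and slightly more than two moments are enough. Counterexamples show that both thresholds are sharp. We also prove uniqueness of the limit and convergence in probability, and for smooth fields we include the Poisson coupling.
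\end{abstract}

\section{Introduction}

A turbulent electric field heats the electrons of a magnetically confined plasma through its resonance with their gyration. In the plane orthogonal to a strong constant magnetic field, their distribution function solves
\begin{equation}\label{vlasov}
\partial_t\fe+v\cdot\nabla_x\fe+\Big(\frac{v^\perp}{\ep}
+\frac1{\sqrt\ep}\,G^\ep\big(\frac t\ep,\frac x\ep\big)\Big)\cdot\nabla_v\fe=0 .
\end{equation}
Here $x,v\in\R^2$, $v^\perp=(-v_2,v_1)$, and $1/\ep$ is the cyclotron frequency. The random field $G^\ep$ loses its memory after a fixed number $n$ of gyrations, that is, after a microscopic time $L=2\pi n$.

Loeper and Vasseur \cite{LV} considered $G^\ep(\tau,y)=\nabla V^\ep(\tau/L,y)$. They proved that, along a subsequence, $\E\fe$ converges to a function of $t$, $x$ and the energy $e=|v|^2/2$ which solves the SHE model
\begin{equation}\label{she}
\partial_t\rho-\partial_e(a(e)\partial_e\rho)=0 .
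\end{equation}
Besides convergence of the covariance, they require
\begin{equation}\label{LVcond}
\ep\,\big(\E\|V^\ep\|^3_{L^\infty(W^{3,\infty})}\big)^2\to0 .
\end{equation}
So the field must have two bounded derivatives, of size $o(\ep^{-1/6})$.

Limits of this type go back to Khasminskii \cite{Kh} and to Kesten and Papanicolaou \cite{KP}. The proof in \cite{LV} follows Poupaud and Vasseur \cite{PV}. Without magnetic field, the theory was developed further by Goudon and Rousset \cite{GR} and by Bardos and Besse \cite{BB}, and Goudon and Vasseur \cite{GV} obtained convergence in probability. Flandoli and Luo \cite{FL} treated the Vlasov--Poisson system with a fixed magnetic field and a noise that is white in time. These works concern forces that are differentiable in space. To our knowledge, condition (\ref{LVcond}) has not been removed from the derivation of (\ref{she}).

We show that (\ref{LVcond}) can be replaced by a bound on $\E|G^\ep|^p$ for one $p>2$, with no bound on any derivative, provided the limit covariance is differentiable at the origin. The only regularity left is the half derivative in mean square implied by the covariance hypothesis of \cite{LV}. Characteristics may then fail to be defined, and the result holds for every bounded non-anticipating weak solution. It is false for $p=2$. It is also false at the endpoint of regularity: a centered wave that is bounded in $C^{1/2}$ can accelerate the particles although (\ref{she}) predicts no heating.

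We keep from \cite{PV,LV} the idea of going back by one decorrelation time with Duhamel's formula. We combine it with velocity averaging, in the spirit of Golse, Lions, Perthame and Sentis \cite{GLPS} and of DiPerna and Lions \cite{DL}. The smoothing obtained by integrating a rough force along trajectories was used by Champagnat and Jabin \cite{CJ} for a different purpose, the well-posedness of Newton's equations.

Section \ref{results} contains the statements, Section \ref{examples} the two counterexamples, and Section \ref{proofs} the proof of convergence.

\section{Results}\label{results}

For a measurable random field $X(\tau,y)$ we set $\nm X=\sup_{\tau,y}(\E|X(\tau,y)|^2)^{1/2}$. We always assume the following.
\begin{itemize}
\item[(A1)] $\E G^\ep=0$ and $\sup_\ep\nm{G^\ep}<\infty$.
\item[(A2)] For every $\tau$, the restrictions of $G^\ep$ to times $\le\tau$ and to times $\ge\tau+L$ are independent.
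\item[(A3)] $\E(G^\ep(\sigma,y)\otimes G^\ep(\tau,z))=K(\tau-\sigma,z-y)+r^\ep(\sigma,\tau,y,z)$, with $\sup|r^\ep|\to0$.
\end{itemize}
In some cases we add:
\begin{itemize}
\item[(A4)] $K$ is Lipschitz in space, uniformly in time, and $\sup|\nabla_zr^\ep|\to0$.
\end{itemize}
These four properties follow from hypotheses (H2)--(H4) of \cite{LV}. Hypothesis (H3) is worded there as absence of correlation, but it is used as independence, and we read it that way. In place of (\ref{LVcond}) we assume \emph{any one} of the following.
\begin{itemize}
\item[(a)] (A4) holds, $K(0,\cdot)$ is differentiable at $0$, and $\sup_{\ep,\tau,y}\E|G^\ep|^p<\infty$ for some $p>2$.
\item[(b)] (A4) holds and $\ep\,\E M_\ep^2\to0$, where $M_\ep=\sup_\tau\|G^\ep(\tau)\|_{W^{2,\infty}}$.
\item[(c)] $\nm{G^\ep(\cdot,\cdot+h)-G^\ep}\le C|h|^\alpha$ for some $\alpha>1/2$, and the Lindeberg condition holds:
\begin{equation}\label{lind}
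\nm{G^\ep\one_{\{|G^\ep|>\kappa/\sqrt\ep\}}}\to0\quad\mbox{for every }\kappa>0 .
\end{equation}
\item[(d)] $G^\ep=G$ is a fixed curl-free field, stationary in $(\tau,y)\in\R^3$, and the trace $\mu$ of its spectral measure satisfies
\[
\int\frac{\min(\omega^2,|\xi|^2)}{1+|\xi|}\,\mu(d\omega,d\xi)<\infty .
\]
\end{itemize}
Case (b) contains (\ref{LVcond}) and raises the admissible size from $o(\ep^{-1/6})$ to $o(\ep^{-1/2})$. Cases (c) and (d) do not use (A4). The integral in (d) is finite if $G$ has half a derivative in mean square, either in space or in time.

The initial datum $\fe^0$ is independent of $G^\ep$. We call a weak solution of (\ref{vlasov}) \emph{admissible} if it is weak-$*$ continuous in time, $|\fe|\le C_0$ for a fixed constant $C_0$, and $\fe(t)$ is measurable with respect to $\fe^0$ and the field up to time $t/\ep$. Such solutions exist whenever $|\fe^0|\le C_0$. Indeed, one can truncate and mollify the field in space, and pass to the weak-$*$ limit in the linear equation, jointly in $(t,x,v)$ and the random parameter.

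Let $R_s$ be the rotation of angle $s$, and let $Jf(x,v)=\frac1{2\pi}\int_0^{2\pi}f(x,R_sv)\,ds$. We identify radial functions of $v$ with functions of $e$, and put $\rho_\ep=J\fe$. Define
\begin{equation}\label{defa}
d_s(v)=v^\perp-R_sv^\perp,\qquad b(v)=\int_0^LK(s,d_s(v))R_sv\,ds,\qquad a=J(v\cdot b).
\end{equation}
We write $\mathcal L=\partial_e(a\,\partial_e\,\cdot)$. A solution of (\ref{she}) with datum $\rho^0$ is a function such that $\int\rho(t)\vf=\int\rho^0\vf+\int_0^t\!\int\rho\,\mathcal L\vf$ for all $t\ge0$ and $\vf\in C_c^\infty(\R^2\times(0,\infty))$.

\begin{theo}\label{main}
Assume (A1)--(A3) and one of (a)--(d). Let $\fe$ be admissible solutions such that $\E\fe^0\rightharpoonup f^0$ weak-$*$ in $L^\infty(\R^4)$. Then $a\ge0$, and (\ref{she}) has a unique bounded solution $\rho$ with datum $Jf^0$. Moreover:
\begin{enumerate}
\item For every $T>0$ and $\vf\in L^1(\R^2\times\R^+)$,
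\[
\sup_{t\le T}\Big|\int(\E\rho_\ep(t)-\rho(t))\,\vf\,dx\,de\Big|\to0,
\]
and $\E\fe\rightharpoonup\rho(t,x,|v|^2/2)$ weak-$*$ in $L^\infty(\R^+\times\R^4)$.
\item Suppose in addition that $\fe^0\rightharpoonup f^0$ weak-$*$ in probability, and that
\begin{equation}\label{decor}
\lim_{\lambda\to\infty}\lambda^{-2}\int_{|y|\le\lambda}|K(0,y)|\,dy=0 .
\end{equation}
Then both limits hold in probability for $\rho_\ep$ and $\fe$ themselves.
\item In case (b), statement 1 also holds for data that are bounded in $L^2$ instead of $L^\infty$, with weak convergence in $L^2$ on bounded time intervals. The limit is $\mathcal P_tJf^0$, where $\mathcal P_t$ is the semigroup of the Friedrichs extension of $\mathcal L$.
\end{enumerate}
\end{theo}

Statement 3 contains the theorem of \cite{LV}, and no further subsequence is needed. Section \ref{coef} compares (\ref{defa}) with the formula given there.

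The next result restores the Poisson field, which is neglected in \cite{LV}. Fix an ion density $\nu_{\rm ion}\in L^1\cap L^\infty(\R^2)$, and put
\[
\nu_\ep=\int\fe\,dv,\qquad F_\ep=\frac{x}{2\pi|x|^2}*(\nu_\ep-\nu_{\rm ion}).
\]

\begin{theo}\label{poisson}
Assume (A1)--(A3) and (b), and add $F_\ep\cdot\nabla_v\fe$ to the left side of (\ref{vlasov}). Let $\fe\ge0$ be admissible solutions, compactly supported on bounded time intervals, with $\int(1+|v|)\fe^0\le C_0$ and $\E\fe^0\rightharpoonup f^0$. Then statements 1 and 2 hold, with the same limit $\rho$.
\end{theo}

\begin{theo}\label{sharp}
There are two families of smooth gradient fields satisfying (A1)--(A3), with $K$ smooth, for which statement 1 fails for a fixed deterministic datum.
\begin{enumerate}
\item The first satisfies (A4), and $\ep M_\ep^2$ is bounded. It satisfies (a) with $p=2$, and all of (c) except (\ref{lind}).
\item The second satisfies (c) with $\alpha=1/2$. It satisfies (a) for every $p$, except that $\nabla_zr^\ep$ is bounded instead of tending to $0$.
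\end{enumerate}
\end{theo}

\noindent Remark: both families depend on $\ep$, as the fields of \cite{LV} may. We do not know whether the spectral condition in (d) can be dropped for a fixed stationary field.

\section{Explicit examples at the thresholds}\label{examples}

This section proves Theorem \ref{sharp}. From now on $\delta=\sqrt\ep\le1$, and $\mathbf e_1=(1,0)$.

\subsection{Rare strong pulses}

Let $\beta\ge0$ be smooth, nonzero and supported in $[0,1]$. Take $G^\ep$ to be the gradient of
\[
\delta^{-1}\sum_{j\in\mathbb Z}\xi_j\,\beta(\tau-j-U_j)\sin(y_1+\theta_j).
\]
All the variables are independent, $\xi_j$ is Bernoulli with parameter $\ep$, $U_j$ is uniform on $[0,1]$, and $\theta_j$ is uniform on $[0,2\pi]$. Then $M_\ep\le C/\delta$, $r^\ep=0$, and
\[
K(s,y)=k(s)\cos y_1\;\mathbf e_1\otimes\mathbf e_1,\qquad k(s)=\tfrac12\int\beta(u)\beta(u+s)\,du .
\]
As $e\to0$ we have $a(e)/e\to\int_0^1k(s)\cos s\,ds>0$. Fix a compact interval $I$ on which $a>0$. By the spectral theorem, $\mathcal P_1$ maps $L^2(\R^+)$ boundedly into $H^1(I)\subset L^\infty(I)$.

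Take $f^0=h(x)\rho_0(e)\ge0$, smooth, nonzero and compactly supported. With probability tending to $\exp(-1)$ no pulse occurs before $t=1$, and on this event $\fe(1)=f^0+O(\ep)$. Statement 1 would therefore imply $\mathcal P_1\rho_0\ge\exp(-1)\rho_0$. This is impossible if $\rho_0$ has maximum $1$ and a small enough support inside $I$. \epf

\subsection{A wave that follows the particles}

The second field has a uniform part, which shakes all particles by a distance of order $\delta$. A wave of wavelength $2\pi\delta$ is shaken in the same way. It is centered in the laboratory frame, but deterministic in the frame of the particles.

\medskip\noindent\emph{The field.} Let $X_1,X_2$ be independent smooth stationary standard Gaussian processes with covariance supported in $[-1,1]$. Let $\mathcal N$ be the normal distribution function, and put $\theta_j=2\pi\mathcal N(X_j)-\pi$ and $\theta=\theta_1+\theta_2$. Each $\theta_j(\tau)$ is uniform on $(-\pi,\pi)$. By the independence of $\theta_1$ and $\theta_2$,
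\begin{equation}\label{phases}
\E\,\ex^{i\theta(\tau)}=0,\qquad\E\big(\ex^{i\theta(\tau)}(\theta''+\theta)(\sigma)\big)=0 .
\end{equation}
Let $Q$ and $\beta$ be smooth and $2\pi$-periodic. We take $Q(\tau)=5(\tau-2)^2$ on $[1,3]$. We take $0\le\beta\le1$, supported in $(1,3)$ modulo $2\pi$, and equal to $1$ on $[3/2,5/2]$. Define
\[
G^\ep(\tau,y)=\Big[\theta''(\tau)+\theta(\tau)+\delta^{1/2}\beta(\tau)\cos\Big(\frac{y_1-Q(\tau)}\delta-\theta(\tau)\Big)\Big]\mathbf e_1 .
\]
All moments of $G^\ep$ are bounded, and its increments in $y$ are at most $\sqrt{2|h|}$. By (\ref{phases}) it is centered, and (A3) holds with $|r^\ep|\le\delta$ and $|\nabla_zr^\ep|\le1$. The limit covariance is $K=k(s)\,\mathbf e_1\otimes\mathbf e_1$, where $k=(1+\partial_s^2)^2\E(\theta(0)\theta(s))$. Hence
\[
a(e)=\frac e2\int_\R k(s)\cos s\,ds=0 .
\]

\noindent\emph{The moving frame.} The characteristics are $y'=v$, $v'=v^\perp+\delta G^\ep$. Put
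\[
q=y_1-\delta\theta,\qquad\tilde v=v-\delta(\theta',\theta),\qquad z=R_{-\tau}\tilde v,\qquad u(\tau)=(\sin\tau,\cos\tau).
\]
Then $q'=\tilde v_1$ and $\tilde v'=\tilde v^\perp+\delta^{3/2}\beta\cos((q-Q)/\delta)\,\mathbf e_1$. So $c=q-\tilde v_2=y_1-v_2$ is constant, and
\begin{equation}\label{zeq}
z'=\delta^{3/2}\beta\cos\Big(\frac{q-Q}\delta\Big)u',\qquad q=c+z\cdot u,\qquad q'=z\cdot u' .
\end{equation}
For a fixed $z$ with $|z|\le2$, the phase $P_z=z\cdot u-Q$ satisfies $P_z''\le-8$ on $[1,3]$. It has one critical point $\tau_z$ there, and $|\tau_z-2|\le1/5$. Set
\[
\Sigma(z)=P_z(\tau_z),\qquad U(z)=\big(2\pi/|P_z''(\tau_z)|\big)^{1/2}u'(\tau_z).
\]
Since $\nabla\Sigma(z)=u(\tau_z)$, we have $U\cdot\nabla\Sigma=0$.

\medskip\noindent\emph{One gyration.} We use van der Corput's lemma \cite[Ch.~VIII]{St}: on an interval where $|P''|\ge1$,
\[
\Big|\int h\,\ex^{iP/\delta}\Big|\le C\delta^{1/2}\Big(\sup|h|+\int|h'|\Big).
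\]
Let $z_j=z(2\pi j)$, and suppose $|z_j|\le3/2$. For small $\delta$, (\ref{zeq}) gives $(q-Q)''\le-7$ on $2\pi j+[1,3]$. The lemma yields $z-z_j=O(\delta^2)$ during this period. Thus $q-Q-c-P_{z_j}$ is $O(\delta^2)$ in $C^1$, and
\[
\ex^{i(q-Q)/\delta}=\ex^{i(c+P_{z_j})/\delta}(1+h),\qquad\|h\|_{C^1}=O(\delta).
\]
By the lemma again, $h$ contributes $O(\delta^3)$ to $z_{j+1}-z_j$. The stationary phase formula for the main term gives
\[
z_{j+1}=z_j+\delta^2\cos(\phi_j)\,U(z_j)+O(\delta^3),\qquad\phi_j=\frac{c+\Sigma(z_j)}\delta-\frac\pi4 ,
\]
uniformly in $c$. Because $U\cdot\nabla\Sigma=0$, it follows that $\phi_{j+1}-\phi_j=O(\delta^2)$. Summing over $j$, we obtain for $|z_0|\le5/4$ and small $t$
\begin{equation}\label{drift}
z(t/\ep)=z_0+\frac t{2\pi}\cos(\phi_0)\,U(z_0)+O(t^2+\delta).
\end{equation}

\noindent\emph{Conclusion.} Take $f^0=\one_{\{|x|\le1,\,|v|\le1\}}$ and $z_*=u'(2)$. Since $P_{z_*}'(2)=1$, we have $\tau_{z_*}>2$. Hence $z_*\cdot u'(\tau_{z_*})=10(\tau_{z_*}-2)>0$, that is, $z_*\cdot U(z_*)>0$.

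Fix $t>0$ small, and then $\kappa>0$ small. Consider the particles whose initial state satisfies $|v-z_*|\le\kappa$ and $\cos\phi_0\ge1/2$. By (\ref{drift}), with probability tending to $1$, they all have speed between $1+\kappa$ and $2$ at time $t$. Their mass is bounded below, because $\phi_0$ is $x_1/\delta^3$ plus a quantity that does not depend on $x$. Their guiding centers $x+\ep v^\perp$ move by at most $\ep\delta\int_0^{t/\ep}\sup_y|G^\ep|\,d\tau$, which has mean $O(\delta)$. So $\E\fe(t)$ keeps a positive mass in a compact subset of $\{|v|>1\}$. As $a=0$, this contradicts statement 1. \epf

\section{Proof of the results}\label{proofs}

We write $G=G^\ep$ and $g(\tau,y,v)=\fe(\ep\tau,\ep y,v)$, so that
\[
\partial_\tau g+v\cdot\nabla_yg+v^\perp\cdot\nabla_vg+\delta\,G\cdot\nabla_vg=0 .
\]
We extend this equation and $g$ to $\tau<0$ by setting $G=0$ there. Let $\mathcal F_\tau$ be generated by $\fe^0$ and the field up to time $\tau$.

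Fix $T>0$ and $\vf\in C_c^\infty(\R^2\times(0,\infty))$. Let $B$ be a disc centered at $0$ such that $\vf$, as a function of $(x,v)$, is supported in $B\times B$. Put
\[
S=\{(y,v):\ \ep(y+v^\perp)\in B,\ v\in B\},\qquad
\Theta=(\partial_e\vf)\big(\ep(y+v^\perp),|v|^2/2\big).
\]
The function $\Theta$ is supported in $S$, and its derivatives are bounded uniformly in $\ep$. We use the notation
\[
\langle g,\psi\rangle=\ep^2\!\int g\psi\,dy\,dv,\quad
|\psi|_q^q=\ep^2\!\int_S|\psi|^q\,dy\,dv,\quad
\|\psi\|_q^q=\ep\,\E\!\int_0^{T/\ep}\!|\psi(\tau)|_q^q\,d\tau .
\]
Since $\ep^2|S|\le C$, any field $X$ satisfies $\E|X(\tau)|_2^2\le C\nm X^2$. For a process indexed by $N=t/\ep$, we write $Z=o(1)$ if $\E\sup_{0\le N\le T/\ep}|Z(N)|\to0$. The turbulent term to be computed is $I_N[G]$, where
\[
I_N[X]=\delta\int_0^N\langle g(\tau),\Theta\,v\cdot X(\tau)\rangle\,d\tau .
\]

\subsection{Properties of the free motion}

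The free flow $\Phi_s(y,v)=(y+d_s(v),R_sv)$ preserves Lebesgue measure, $S$ and $\Theta$, and $\Phi_L$ is the identity. For compactly supported $\psi\in H^1$, the weak formulation gives Duhamel's formula
\begin{equation}\label{duh}
\langle g(\tau),\psi\rangle=\langle g(\sigma),\psi\circ\Phi_{\tau-\sigma}\rangle
+\delta\int_\sigma^\tau\langle g(s),G(s)\cdot\nabla_v(\psi\circ\Phi_{\tau-s})\rangle\,ds .
\end{equation}
It holds pathwise, so $\psi$ may be random. We introduce the work of a field along a free orbit, and its localized version:
\[
W_\ell[X](\sigma,y,v)=\int_0^\ell R_sv\cdot X(\sigma+s,y+d_s(v))\,ds,\qquad\chi_\ell[X]=\Theta\,W_\ell[X].
\]
Such integrals gain half a derivative.

\begin{lemme}\label{aver}
Let $\beta(s,v)$ be smooth and $0<\ell\le L$. For all $h\in L^2(0,\ell)$ and $\xi\in\R^2$,
\begin{equation}\label{av1}
\int_B\Big|\int_0^\ell\beta(s,v)h(s)\ex^{i\xi\cdot d_s(v)}ds\Big|^2dv\le\frac C{1+|\xi|}\int_0^\ell|h|^2ds .
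\end{equation}
If $X=\dv_yY$ is a scalar random field, then for every $\sigma$
\begin{equation}\label{av2}
\E\Big|\int_0^\ell\beta(s,v)X(\sigma+s,y+d_s(v))\,ds\Big|_2^2\le C\ell\,\nm X\,\nm Y .
\end{equation}
\end{lemme}

\pf Bound $\one_B$ by a smooth cutoff and expand the square in (\ref{av1}). The phase $\xi\cdot(d_s(v)-d_{s'}(v))$ is linear in $v$, with gradient of length $2|\xi||\sin\frac{s-s'}2|$. The integral in $v$ is therefore at most $C(1+|\xi||\sin\frac{s-s'}2|)^{-2}$. The integral of this kernel over $s'\in[0,L]$ is at most $C/(1+|\xi|)$, and Schur's test gives (\ref{av1}).

For $y$ in a given unit square and $v\in B$, we may replace $X$ by $\zeta X$, where $\zeta$ is a translate of a fixed cutoff. By Plancherel's theorem and (\ref{av1}), the integral over these $(y,v)$ is at most
\[
C\int_0^\ell\|\zeta X(\sigma+s)\|^2_{H^{-1/2}}ds\le C\int_0^\ell\|\zeta X(\sigma+s)\|_{L^2}\|\zeta X(\sigma+s)\|_{H^{-1}}ds .
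\]
Since $\zeta X=\dv(\zeta Y)-\nabla\zeta\cdot Y$, the expectation is at most $C\ell\nm X\nm Y$. Summing over $O(\ep^{-2})$ squares gives (\ref{av2}). \epf

Let $\gamma$ be a smooth radial probability density supported in $\{|y|\le1/2\}$, and let $\gamma_\lambda=\lambda^2\gamma(\lambda\,\cdot)$. The letter $k$ now runs over $1,2,4,\dots$ Put $G_1=G*\gamma_1$ and $\eta_1=1$. For $k\ge2$ put
\[
G_k=G*(\gamma_k-\gamma_{k/2}),\qquad\eta_k=k^{1/2}\sup_{|h|\le1/k}\nm{G(\cdot,\cdot+h)-G}.
\]

\begin{lemme}\label{dyadic}
For $\ell\le L$, $j\le2$ and every $\sigma$,
\begin{align*}
\E|\nabla_{y,v}^j\chi_\ell[G_k](\sigma)|_2^2&\le C\ell\,\eta_k^2k^{2j-2},\\
\E|\nabla_v\chi_\ell[G_k](\sigma)|_2^2&\le C\ell\,\eta_k^2k^{-2}(1+k\ell)^2 .
\end{align*}
\end{lemme}

\pf The case $k=1$ follows from (A1). For $k\ge2$, note that $\gamma-\gamma_{1/2}=\dv\Gamma$ with $\Gamma=\int_{1/2}^1y\gamma_\lambda\,d\lambda/\lambda$. The field $\Gamma$ and its derivatives have integral zero and are supported in the unit disc. So each derivative $X$ of order $j$ of a component of $G_k$ has the form $\dv Y$, with
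\[
\nm X\le C\eta_kk^{j-1/2},\qquad\nm Y\le C\eta_kk^{j-3/2}.
\]
Differentiate under the integral and apply (\ref{av2}). In the second bound, a derivative falling on $G_k$ carries the factor $\nabla_vd_s$, which is $O(\ell)$ and does not depend on $v$. \epf

In case (d) we use the spectral representation $G=\int\ex^{i(\omega\tau+\xi\cdot y)}dZ$ instead. Here $\E|dZ|^2=d\mu$, and $dZ$ is parallel to $\xi$ for $\xi\ne0$. For $|\xi|\le1$, the multiplier associated with $W_L$ is bounded in $H^1(B)$. For $|\xi|\ge1$ it is
\[
\int_0^L\frac{\xi\cdot R_sv}{|\xi|}\,\ex^{i\omega s+i\xi\cdot d_s(v)}ds
=\frac{\ex^{i\omega L}-1}{i|\xi|}-\frac\omega{|\xi|}\int_0^L\ex^{i\omega s+i\xi\cdot d_s(v)}ds ,
\]
where we integrated by parts, using $\partial_sd_s=R_sv$ and $d_0=d_L=0$. By (\ref{av1}), its squared $H^1(B)$ norm is at most $C|\xi|$ from the left side, and at most $C(1+\omega^2/|\xi|)$ from the right side. The minimum of the two is $\mu$-integrable. By dominated convergence, uniformly in $(\sigma,y)$,
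\begin{equation}\label{spec}
\E\|W_L[G]\|^2_{H^1(B)}\le C,\qquad\lim_{\lambda\to\infty}\E\|W_L[G-G*\gamma_\lambda]\|^2_{H^1(B)}=0 .
\end{equation}

In case (c), the second difference $2K(s,y)-K(s,y+h)-K(s,y-h)$ is a limit of covariances of two increments of $G^\ep$. It is therefore $O(|h|^{2\alpha})$. A bounded function with this property is Lipschitz when $2\alpha>1$. Thus $K$ is Lipschitz in space in all of the cases (a), (b) and (c).

\subsection{Computation of the turbulent term}

Put $\Lambda\vf=\dv_v(b\,\partial_e\vf)$. The next lemma collects the estimates that depend on the case.

\begin{lemme}\label{key}
One can choose $G^\flat$, equal to $G$ or to $G*\gamma_{k_\ep}$ with $k_\ep\to\infty$, so that the following holds with $\psi=G\cdot\nabla_v\chi_L[G^\flat]$.
\begin{itemize}
\item[(i)] $\delta\int_{N-L}^{N+L}(|G|_1+|G^\flat|_1)\,d\tau=o(1)$.
\item[(ii)] $I_N[G-G^\flat]=o(1)$.
\item[(iii)] $\psi=\psi_1+\psi_2$, where $\psi_1(\sigma)$ and $\psi_2(\sigma)$ are supported in $S$ and depend only on the field during $[\sigma,\sigma+L]$, and
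\[
\|\psi_1\|_1+\delta\|\psi_2\|_2+\delta\|\nabla_{y,v}\psi_2\|_2\to0 .
\]
\item[(iv)] $\Lambda\vf\in L^1$ and $\|\E\psi-(\Lambda\vf)(\ep y,v)\|_1\to0$.
\end{itemize}
\end{lemme}

\pf \emph{Property (i).} In case (b) the quantity is at most $C\delta M_\ep$. In the other cases (\ref{lind}) holds. Let $G''=G\one_{\{|G|>\kappa/\delta\}}$. The field $G-G''$ and its mollification contribute at most $C\kappa$. Let $Y_j$ be the integral over $[(j-1)L,(j+2)L]$ of the norms of $G''$ and of its mollification. There are $O(1/\ep)$ relevant indices, so
\[
\delta\,\E\max_jY_j\le\Big(\ep\sum_j\E Y_j^2\Big)^{1/2}\le C\nm{G''}\to0 .
\]

\noindent\emph{Properties (ii) and (iii) in case (a).} By (A3),
\[
\nm{G(\cdot,\cdot+h)-G}^2\le\operatorname{tr}\big(2K(0,0)-K(0,h)-K(0,-h)\big)+C|h|\sup|\nabla_zr^\ep| .
\]
The trace is $o(|h|)$. So $\eta_k$ is bounded, and it tends to $0$ when $k\to\infty$ and $\ep\to0$ jointly. Choose the dyadic number $k_\ep$ with $1\le\delta k_\ep<2$. By dominated convergence,
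\begin{equation}\label{sum}
\sum_k\eta_k\min(k/k_\ep,k_\ep/k)^{c}\to0\quad\mbox{for every }c>0 .
\end{equation}

By (i), it suffices to prove (ii) when $N$ is a multiple of $L$. For $k>k_\ep$, cut $[0,N]$ into intervals $[\sigma_0,\sigma_1]$ of length $\ell=L/\lceil(k/k_\ep)^{1/2}\rceil$. On each of them, (\ref{duh}) gives
\begin{align*}
\int_{\sigma_0}^{\sigma_1}\langle g,\Theta\,v\cdot G_k\rangle\,d\tau
={}&\langle g(\sigma_0),\chi_\ell[G_k](\sigma_0)\rangle\\
&+\delta\int_{\sigma_0}^{\sigma_1}\langle g(\sigma),G(\sigma)\cdot\nabla_v\chi_{\sigma_1-\sigma}[G_k](\sigma)\rangle\,d\sigma .
\end{align*}
By Lemma \ref{dyadic}, the mean absolute value of this is at most
\[
C\ell^{1/2}\eta_kk^{-1}\big(1+\delta\ell(1+k\ell)\big)\le C\ell^{1/2}\eta_kk^{-1}.
\]
There are at most $T/(\ep\ell)$ intervals. Hence
\[
\E\sup_N|I_N[G_k]|\le C\eta_k(\delta k)^{-1}\ell^{-1/2}\le C\eta_k(k_\ep/k)^{3/4}.
\]
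The series $\sum_{k>k_\ep}G_k$ converges to $G-G^\flat$ in the norm $\nm\cdot$, so (\ref{sum}) gives (ii).

For $k\le k_\ep$, put $\lambda=(k_\ep/k)^{1/3}$ and $H_k=(G\one_{\{|G|\le\lambda\}})*\gamma_{k\lambda}$. Then $|H_k|\le\lambda$, $|\nabla H_k|\le Ck\lambda^2$, and
\[
\nm{G-H_k}\le C(k\lambda)^{-1/2}+C\lambda^{-(p-2)/2}\le C\lambda^{-c},\qquad c=\tfrac12\min(1,p-2).
\]
Define
\[
\psi_1=\sum_{k\le k_\ep}(G-H_k)\cdot\nabla_v\chi_L[G_k],\qquad
\psi_2=\sum_{k\le k_\ep}H_k\cdot\nabla_v\chi_L[G_k].
\]
By Lemma \ref{dyadic}, the terms of index $k$ contribute at most $C\eta_k(\lambda^{-c}+\delta k\lambda^2)$ to the quantity in (iii). Since $\delta k\lambda^2\le2/\lambda$, (\ref{sum}) gives (iii).

\medskip\noindent\emph{Properties (ii) and (iii) in case (b).} Take $G^\flat=G$, so that (ii) is trivial. Put
\[
m^2=2\E M_\ep^2,\qquad X(\sigma)=\sup_{\sigma\le\tau\le\sigma+L}\|G(\tau)\|_{W^{2,\infty}},\qquad\psi_2=\psi\one_{\{X\le m\}} .
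\]
For fixed $s\ge0$, the variables $X(s+2jL)$, $j\ge0$, are independent and bounded by $M_\ep$. For $\lambda\ge m$ we have $\PP(M_\ep>\lambda)\le1/2$, hence
\[
\sum_j\PP(X(s+2jL)>\lambda)\le-\log\PP(M_\ep\le\lambda)\le2\PP(M_\ep>\lambda).
\]
Integration in $\lambda$ and $s$ gives $\int_0^\infty\E(X^2\one_{\{X>m\}})\,d\sigma\le4L\,\E M_\ep^2$. Since $|\psi|\le CX^2$, we get $\|\psi_1\|_1\le C\ep m^2\to0$.

Next let $A_j=\int_0^L|\nabla^jG|(\sigma+s,y+d_s(v))\,ds$. On $\{X(\sigma)\le m\}$,
\[
|\psi|+|\nabla_{y,v}\psi|\le Cm(|G|+A_0)+C|\nabla G|A_1 .
\]
If $\|u\|_{W^{2,\infty}}\le m$ and $w=\ex^{-\ep|y|}$, an integration by parts gives $\int w(\partial_iu)^4\le4m\int w|u|(\partial_iu)^2$. Therefore $\int w(\partial_iu)^4\le16m^2\int wu^2$. We apply this to the components of $G(\tau)$, $\sigma\le\tau\le\sigma+L$, and use (A1) and the invariance of $S$. This yields
\[
\|\one_{\{X\le m\}}\nabla G\|_4^4+\|\one_{\{X\le m\}}A_1\|_4^4\le Cm^2 .
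\]
So $\|\psi_2\|_2+\|\nabla_{y,v}\psi_2\|_2\le Cm$, and (iii) follows from $\delta m\to0$.

\medskip\noindent\emph{Properties (ii) and (iii) in cases (c) and (d).} For dyadic $\lambda$ put
\[
\Delta(\lambda)=\sup_\ep\Big(\nm{G-G*\gamma_\lambda}+\sup_{k\ge\lambda}\|\nabla_v\chi_L[G*\gamma_k-G*\gamma_\lambda]\|_2\Big).
\]
This is finite and tends to $0$ as $\lambda\to\infty$. In case (c) this follows from Lemma \ref{dyadic} and $\eta_k\le Ck^{1/2-\alpha}$. In case (d) it follows from (\ref{spec}) and the spectral representation. Choose $k_\ep\to\infty$ so large that $\nm{G-G^\flat}\le\ep$, which gives (ii). Take
\[
\psi_2=\big((G\one_{\{|G|\le\kappa/\delta\}})*\gamma_\lambda\big)\cdot\nabla_v\chi_L[G*\gamma_\lambda].
\]
The second factor is bounded in $\|\cdot\|_2$ by $C+\Delta(1)$, and its gradient by $C\lambda^2$. By (\ref{lind}), the upper limit of the quantity in (iii) is at most $C\Delta(\lambda)+C\kappa\lambda^2$. A diagonal choice of $\kappa$ and $\lambda$ proves (iii).

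\medskip\noindent\emph{Property (iv).} Let $b_\lambda$ be defined like $b$, with $K(s,\cdot)*\gamma_\lambda$ in place of $K(s,\cdot)$. Then $b_\lambda\to b$ in $W^{1,1}(B)$. When $K$ is Lipschitz, this follows by dominated convergence in $s$, since $d_s$ is an invertible linear map for $s\notin2\pi\mathbb Z$. In case (d) it follows from (\ref{spec}), since $b_\lambda=\E(G\,W_L[G*\gamma_\lambda])$.

Now $\E\psi=\dv_v(\Theta\,\E(G\,W_L[G^\flat]))$. Also $\Theta-(\partial_e\vf)(\ep y,e)$ is $O(\ep)$, and so is its gradient. In cases (a), (b) and (d), $\E(G\,W_L[G^\flat])$ equals $b_{k_\ep}$ or $b$, up to a term coming from $r^\ep$. That term tends to $0$ in $W^{1,\infty}(B)$ uniformly in $(\sigma,y)$, which proves (iv). In case (c) we first replace $G^\flat$ by $G*\gamma_\lambda$, at a cost $C\Delta(\lambda)$. The term coming from $r^\ep$ is then $O(\lambda\sup|r^\ep|)$. We let $\ep\to0$ and then $\lambda\to\infty$. \epf

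\begin{prop}\label{approx}
We have
\[
\int\fe(t)\vf=\int\fe^0\vf+\int_0^t\!\!\int\fe\,\mathcal L\vf+\mathcal M(t/\ep)+o(1),
\]
where $\E\mathcal M=0$. If (\ref{decor}) holds, then $\mathcal M=o(1)$. Moreover,
\begin{equation}\label{gyro}
\int_0^t\!\!\int\fe\,(\zeta-J\zeta)=o(1)\quad\mbox{for every }\zeta\in L^1(\R^4).
\end{equation}
\end{prop}

\pf By density, it suffices to prove (\ref{gyro}) for $\zeta\in C_c^\infty$ vanishing near $v=0$. Then $\zeta-J\zeta=v^\perp\cdot\nabla_v\tilde\zeta$ with $\tilde\zeta\in C_c^\infty$. Testing (\ref{vlasov}) against $\ep\tilde\zeta$ bounds the mean supremum of the left side of (\ref{gyro}) by $C\delta$.

We will use the following estimate twice. If $Z(\sigma)$ is $\mathcal F_{\sigma+L}$-measurable and $\E(Z(\sigma)|\mathcal F_{\sigma-L})=0$, then
\begin{equation}\label{doob}
\E\sup_{N\le T/\ep}\Big|\int_0^NZ\,d\sigma\Big|^2\le8L\int_0^{T/\ep}\E Z^2\,d\sigma .
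\end{equation}
Indeed, for each $s\in[0,2L)$ the variables $Z(s+2jL)$ are martingale differences. One applies Doob's inequality and integrates in $s$.

\medskip\noindent\emph{First use of Duhamel's formula.} The function $\vf(\ep(y+v^\perp),e)$ is invariant under $\Phi_s$, and its gradient in $v$ is $\Theta v+O(\ep)$. By (\ref{duh}) and (ii),
\begin{equation}\label{step0}
\int\fe(t)\vf-\int\fe^0\vf=I_N[G^\flat]+o(1),\qquad N=t/\ep .
\end{equation}
Put $u=\Theta\,v\cdot G^\flat$ and $\mathcal M(N)=\delta\int_0^N\langle g(\tau-L),u(\tau)\rangle\,d\tau$. Apply (\ref{duh}) between $\tau-L$ and $\tau$:
\[
I_N[G^\flat]=\mathcal M(N)+\ep\int_0^N\!\!\int_\sigma^{\min(N,\sigma+L)}\!\langle g(\sigma),G(\sigma)\cdot\nabla_v(u(\tau)\circ\Phi_{\tau-\sigma})\rangle\,d\tau\,d\sigma .
\]
By (\ref{duh}) again, extending the inner integral up to $\sigma+L$ adds the term
\[
\delta\int_N^{N+L}\big(\langle g(N),u(\tau)\circ\Phi_{\tau-N}\rangle-\langle g(\tau-L),u(\tau)\rangle\big)\,d\tau ,
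\]
which is $o(1)$ by (i). Therefore
\begin{equation}\label{step1}
I_N[G^\flat]=\mathcal M(N)+\ep\int_0^N\langle g(\sigma),\psi(\sigma)\rangle\,d\sigma+o(1).
\end{equation}

\noindent\emph{Second use of Duhamel's formula.} We show that $\psi$ may be replaced by $\E\psi$ in (\ref{step1}). The term $\psi_1-\E\psi_1$ costs at most $2C_0\|\psi_1\|_1$. For $\tilde\psi=\psi_2-\E\psi_2$, formula (\ref{duh}) gives
\begin{equation}\label{step2}
|\langle g(\sigma)-g(\sigma-L),\tilde\psi(\sigma)\rangle|\le C\delta\,|\nabla_{y,v}\tilde\psi(\sigma)|_2\int_{\sigma-L}^\sigma|G(s)|_2\,ds .
\end{equation}
So replacing $g(\sigma)$ by $g(\sigma-L)$ in this term costs at most $C\delta\|\nabla_{y,v}\psi_2\|_2$. By (A2), estimate (\ref{doob}) applies to $\langle g(\sigma-L),\tilde\psi(\sigma)\rangle$, and it bounds what remains by $C\delta\|\psi_2\|_2$. All three errors tend to $0$ by (iii).

By (iv), the integral term in (\ref{step1}) is thus $\int_0^t\!\int\fe\,\Lambda\vf+o(1)$. Any vector field $w(v)$ satisfies $J\dv_vw=\partial_eJ(v\cdot w)$, so $J\Lambda\vf=\mathcal L\vf$. With (\ref{gyro}) and (\ref{step0}), this proves the stated identity.

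\medskip\noindent\emph{The fluctuation.} We can write $\langle g(\tau-L),u(\tau)\rangle=\ep^2\int h(y)\cdot G(\tau,y)\,dy$. Here $h$ is bounded, supported in $\{|y|\le C/\ep\}$ and $\mathcal F_{\tau-L}$-measurable. Hence $\E\mathcal M=0$, and (\ref{doob}) gives
\[
\E\sup_N\mathcal M(N)^2\le C\ep^2\int_{|y|\le C/\ep}|K(0,y)|\,dy+C\sup|r^\ep| .
\]
This tends to $0$ under (\ref{decor}). \epf

\subsection{Convergence to the SHE model}

We use here the properties of $a$ in Proposition \ref{propa}, whose proof is independent of this subsection.

\begin{lemme}\label{uniq}
A bounded solution of (\ref{she}) with zero datum vanishes.
\end{lemme}

\pf For $\lambda>0$ and $h\in C_c^\infty(\R^2)$, put $u(e)=\iint\ex^{-\lambda t}h(x)\rho\,dx\,dt$. It suffices to show that $u=0$. This function is bounded, and in the sense of distributions $\lambda u=q'$, where $q=(au)'-a'u$. So $q$ is Lipschitz and $au\in W^{1,1}_{\rm loc}$.

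The derivative of a Sobolev function vanishes almost everywhere on its zero set. On $\{a=0\}$ this gives first $q=0$ and then $u=0$, almost everywhere.

On a component of $\{a>0\}$ we have $q=au'$ and
\[
(uq)'=\lambda u^2+q^2/a\ge0,\qquad(u^2)'=2uq/a .
\]
The integral of $1/a$ diverges at both ends of the component. If $uq$ were positive somewhere, $u$ would be unbounded at the right end. If $uq$ were negative somewhere, $u$ would be unbounded at the left end. So $uq=0$, and the first identity gives $u=0$. \epf

\noindent{\bf Proof of Theorem \ref{main}.} Let $\rho$ be a weak-$*$ limit point of $\E\rho_\ep$ in $L^\infty(\R^+\times\R^2\times\R^+)$. Take expectations in Proposition \ref{approx}. Since $\mathcal L\vf\in L^1$, the time integrals are uniformly Lipschitz in $t$. Along the subsequence they converge uniformly on $[0,T]$, and so does $\int\E\rho_\ep(t)\vf$. Hence $\rho$ has a weak-$*$ continuous version that solves (\ref{she}) with datum $Jf^0$. Lemma \ref{uniq} identifies $\rho$ and gives convergence of the whole family. Density extends this to $\vf\in L^1$, and (\ref{gyro}) gives the limit of $\E\fe$. This proves statement 1.

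For statement 2, fix a countable set of test functions that is $C^2$-dense among those supported in each set of a compact exhaustion. Any sequence $\ep\to0$ has a subsequence along which, almost surely and for all these functions, the initial terms converge and the last two terms of Proposition \ref{approx} tend to $0$ uniformly. The preceding argument then applies pathwise. This gives convergence in probability.

For statement 3, split $\fe^0$ into $\fe^0\one_{\{|\fe^0|\le\lambda\}}$ and a remainder, whose $L^1$ norm is at most $C/\lambda$. In case (b) the flow of (\ref{vlasov}) preserves measure, so it preserves every $L^q$ norm. The semigroup $\mathcal P_t$ is associated with the Dirichlet form $\int a|\rho'|^2$, so it contracts every $L^q$ norm \cite{FOT}. In particular it gives the bounded solution for data in $L^2\cap L^\infty$. Extract a subsequence along which the expected truncated data converge for every integer $\lambda$, and apply statement 1 to them. Against a bounded compactly supported test function, the upper limit of the error is then $O(1/\lambda)$, hence zero. The $L^2$ bounds extend this to test functions in $L^2$. The limit does not depend on the subsequence. \epf

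\subsection{The self-consistent field}

\noindent{\bf Proof of Theorem \ref{poisson}.} Mass is conserved, so $F_\ep(t)$ is bounded in $L^1_{\rm loc}$ by a deterministic constant. The new term in (\ref{duh}) is therefore at most $C\ep|\tau-\sigma|\sup|\nabla_{y,v}\psi|$ for $\psi$ supported in $S$. It adds $O(\delta M_\ep)$ to (\ref{step1}). It adds $O(\ep m^2)$ to (\ref{step2}), since $|\nabla_{y,v}\psi_2|\le Cm^2$. The new term in the proof of (\ref{gyro}) is $O(\ep)$. All these errors vanish in the limit. It remains to treat the new term in (\ref{step0}), that is, to show
\begin{equation}\label{work}
\int_0^t\!\!\int\fe\,F_\ep\cdot v\,\partial_e\vf=o(1).
\end{equation}

Let $Y(t)=\int(1+|v|)\fe$. The bound on $\fe$ gives $\nu_\ep^{3/2}\le C\int|v|\fe\,dv$. Interpolation with the mass then gives $\|\nu_\ep\|_{L^{4/3}}^2\le CY$. By the Hardy--Littlewood--Sobolev inequality,
\[
Y'\le CM_\ep/\delta+\int\nu_\ep|F_\ep|\,dx\le C(1+M_\ep/\delta+Y).
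\]
Hence $Y\le C(1+M_\ep/\delta)$ on $[0,T]$.

Put $F^\lambda=F_\ep*\gamma_\lambda$. The Poisson kernel differs from its mollification by $C/\lambda$ in $L^1$, so $\|F_\ep-F^\lambda\|_{L^1}\le C/\lambda$. Also $|F^\lambda|+|\nabla F^\lambda|\le C_\lambda$, and the continuity equation gives $|\partial_tF^\lambda|\le C_\lambda Y$. The function $\zeta=F^\lambda\cdot v^\perp\,\partial_e\vf$ satisfies $v^\perp\cdot\nabla_v\zeta=-F^\lambda\cdot v\,\partial_e\vf$. Testing the equation against $\ep\zeta$ bounds the left side of (\ref{work}) by $C/\lambda+C_\lambda(\ep+\delta M_\ep)$. This proves (\ref{work}). So Proposition \ref{approx} holds, and the proof ends as before. \epf

\subsection{Explicit computation of the diffusion coefficient}\label{coef}

\begin{prop}\label{propa}
We have $0\le a(e)\le Ce$ and $a\in W^{1,1}_{\rm loc}(0,\infty)$. Near each zero $e_0>0$ we have $a(e)\le C|e-e_0|$. In particular $\int de/a$ diverges at both ends of every component of $\{a>0\}$.

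Suppose moreover that $K(s,y)=-\nabla_y^2A(s/L,y)$, where $A$ is $C^2$, even in $(t,y)$, and zero for $|t|\ge1$. If $\tilde A$ is its angular average, then
\begin{equation}\label{explicit}
a(e)=\frac1{(2\pi n)^2}\int_0^\infty(-\partial_t^2\tilde A)\Big(\frac s{2\pi n},2\sqrt{2e}\,\big|\sin\frac s2\big|\Big)ds .
\end{equation}
\end{prop}

The prefactor printed in \cite{LV} is $2\pi$ times this one, because the angular integral defining $a$ is not normalized there.

\medskip
\pf Put $q(s)=J(v\cdot K(s,d_s(v))R_sv)$, so that $a=\int_0^Lq$ and $|a|\le Ce$. We have $K(s,\cdot)=0$ for $s\ge L$, and $d_\tau(v)-d_\sigma(v)=d_{\tau-\sigma}(R_\sigma v)$. So for $N\ge L$, (A3) gives
\begin{equation}\label{var}
\lim_{\ep\to0}\frac1{2N}\,J\,\E\big(W_N[G^\ep](0,0,v)^2\big)=\int_0^L\Big(1-\frac sN\Big)q(s)\,ds .
\end{equation}
Letting $N\to\infty$ shows that $a\ge0$.

In cases (a)--(c), $K$ is Lipschitz in space, so $a$ is locally Lipschitz. In case (d), take $N$ to be a multiple of $L$. Then $W_N[G](0,0,\cdot)$ is the sum of the $N/L$ centered variables $W_L[G](jL,0,\cdot)$. Two of them are independent when their indices differ by at least $2$. By (\ref{spec}), $\E\|W_N[G]\|^2_{H^1(B)}\le CN$ for every disc $B$. The square root of (\ref{var}) is therefore bounded in $H^1_{\rm loc}(0,\infty)$. Hence $\sqrt a\in H^1_{\rm loc}\subset C^{1/2}_{\rm loc}$, which gives the stated properties.

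To prove (\ref{explicit}), let $\mathcal A(s,y)=A(s/L,y)$, and evaluate all its derivatives at $(s,d_s(v))$. Since $d_s(v)^\perp=R_sv-v$ and angular derivatives have zero average,
\[
J(v\cdot\nabla\partial_s\mathcal A)=J(R_sv\cdot\nabla\partial_s\mathcal A).
\]
Using $\partial_sd_s=R_sv$, we deduce
\[
\frac d{ds}J\big(\partial_s\mathcal A-v\cdot\nabla\mathcal A\big)=J(\partial_s^2\mathcal A)+q(s).
\]
The first derivatives of $\mathcal A$ vanish for $s\ge L$, and at $(0,0)$ by evenness. So $a=-\int_0^\infty J(\partial_s^2\mathcal A)\,ds$. This is (\ref{explicit}), because $|d_s(v)|=2\sqrt{2e}\,|\sin(s/2)|$. \epf

\end{document}
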